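\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Geometric properties of minimizers in the planar three-body problem with arbitrary masses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When two masses are equal, Kuang and Yan confined fixed-end minimizers of the planar three-body problem to adjacent quadrants in Jacobi coordinates. Under an orthogonality assumption, they also bounded the number of critical points of the polar angles. Their confinement theorem is false for unequal masses. We obtain results of both kinds for all masses by using the three sides of the triangle. If, at both ends, the sides lie in three equally spaced sectors of opening at most $2\pi/3$, then a minimizer exists among syzygy-free paths of the corresponding homotopy class, and its sides stay in these sectors. The constant $2\pi/3$ is optimal. For openings up to $\pi/8$, this path is the unique minimizer among all paths. Along any syzygy-free solution, minimizing or not, the polar angle of each side is constant or has at most four critical points, and at most two if the side joins equal masses. Both bounds are attained by minimizers.
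\end{abstract}

{\bf AMS classification number:} 70F07, 70F10, 70H30, 37N05, 34C10

\section{Introduction}
Minimizing the action produces many solutions of the three-body problem, but it says little about what they look like. For the figure-eight orbit, Chenciner and Montgomery \cite{CM} showed that the lobes are star-shaped, and Fujiwara and Montgomery \cite{FM} showed that they are convex. Kuang and Yan \cite{KY}, continuing \cite{KOXY}, found geometric properties shared by a large class of fixed-end minimizers. All of these results need at least two equal masses. The purpose of this paper is to treat arbitrary masses.

Fix $m_1,m_2,m_3>0$. We equip $\Sigma=\{q\in\mathbb{C}^3 \mid \sum m_iq_i=0\}$ with the inner product $\langle q,q'\rangle=\sum m_i\re(\bar q_iq_i')$. The action and Newton's equations are
\begin{equation}\label{newton}
\A(q)=\int_0^1\Big(\frac12\|\dot q\|^2+U(q)\Big)dt,\qquad \ddot q=\nabla U(q),\qquad U=\sum_{i<j}\frac{m_im_j}{|q_i-q_j|}.
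\end{equation}
A \emph{Bolza minimizer} is a path that minimizes $\A$ among all paths in $H^1([0,1],\Sigma)$ with the same ends. A \emph{syzygy} is a time at which the configuration is collinear. The Jacobi vectors are
\[
Z_1=q_3-q_2,\qquad Z_2=q_1-\frac{m_2q_2+m_3q_3}{m_2+m_3},
\]
and $\theta_1,\theta_2$ are their polar angles. For $m_2=m_3$, Theorems 1.1 and 1.3 of \cite{KY} give the following properties of a Bolza minimizer.
\begin{itemize}
\item[(KY1)] If $Z_1(0),Z_1(1)$ lie in one closed quadrant and $Z_2(0),Z_2(1)$ lie in an adjacent one, then $Z_1$ and $Z_2$ stay in adjacent closed quadrants. Apart from collinear, isosceles and Euler motions, they avoid the axes for $0<t<1$.
\item[(KY2)] If in addition $\re(Z_1\bar Z_2)=0$ at one end, then, with the same exceptions, $\theta_1$ and $\theta_2$ have at most one critical point in total.
\end{itemize}
Statement (KY1) fails whenever $m_2\ne m_3$ (Proposition \ref{sharp}). We therefore replace the two Jacobi vectors by the three sides, and right angles by angles of $2\pi/3$.

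\medskip
\textbf{Notations:}
\begin{itemize}
\item Indices are taken modulo $3$, and $z\wedge w=\im(\bar zw)$. The sides are $e_1=q_3-q_2$, $e_2=q_1-q_3$, $e_3=q_2-q_1$. Any three vectors with sum zero are the sides of exactly one $q\in\Sigma$.
\item $\Delta=e_k\wedge e_{k+1}$ is twice the oriented area. A configuration is \emph{positive} if $\Delta>0$.
\item With $\omega=e^{2\pi\ii/3}$, put $W_k=\omega^{1-k}e_k=r_ke^{\ii\vt_k}$. For a positive configuration we choose the \emph{side angles} $\vt_k$ so that the interior angle at $q_k$ is
\begin{equation}\label{alpha}
\alpha_k=\frac{\pi}{3}+\vt_{k+1}-\vt_{k+2}.
\end{equation}
They are determined up to a common multiple of $2\pi$. Any two differ by less than $2\pi/3$, and all three agree exactly when the triangle is equilateral.
\item For $0\le b-a\le2\pi/3$, we use the closed convex cones
\[
C_{[a,b]}=\{re^{\ii\vt}\mid r\ge0,\ a\le\vt\le b\},\qquad \K_{[a,b]}=\{q\in\Sigma\mid W_1,W_2,W_3\in C_{[a,b]}\}.
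\]
\item Let $Q_0,Q_1$ be positive configurations, each with a choice of side angles. Then $\Omega(Q_0,Q_1)$ is the set of $H^1$ paths of positive configurations from $Q_0$ to $Q_1$ along which the first choice continues into the second. It is one homotopy class of syzygy-free paths.
\end{itemize}

Our first two theorems take the place of (KY1).

\begin{theorem}\label{confine}
Let the masses be arbitrary. Let $Q_0,Q_1$ be positive configurations whose six side angles lie in $[a,b]$, where $b-a\le2\pi/3$. Then $\A$ attains its infimum on $\Omega(Q_0,Q_1)$. Every minimizer solves \eqref{newton} and stays in $\K_{[a,b]}$, and one of the following holds:
\begin{itemize}
\item[(a)] $a<\vt_k(t)<b$ for $k=1,2,3$ and all $t\in(0,1)$;
\item[(b)] the motion is a homothetic Lagrange motion, with all $\vt_k\equiv a$ or all $\vt_k\equiv b$.
\end{itemize}
\end{theorem}

Any two positive triangles satisfy the hypothesis after one of them is rotated suitably. For narrow sectors, the restriction to syzygy-free paths can be removed.

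\begin{theorem}\label{global}
Let the masses be arbitrary, let $b-a\le\pi/8$, and let $Q_0,Q_1\in\K_{[a,b]}\setminus\{0\}$. Then there is exactly one Bolza minimizer from $Q_0$ to $Q_1$. It stays in $\K_{[a,b]}$, and it is the only solution on $[0,1]$ with these ends that does so.
\end{theorem}

The next two theorems take the place of (KY2). They do not require minimality, and their first assertions put no condition on the ends. Let $n_k$ be the number of critical points of the polar angle of $e_k$, with $n_k=0$ if this angle is constant.

\begin{theorem}\label{count}
Let the masses be arbitrary, and let $q$ solve \eqref{newton} without syzygy on an open interval.
\begin{itemize}
\item[(a)] We have $n_k\le4$ for $k=1,2,3$. If $m_3$ is a largest mass, then $n_1+n_2\le4$.
\item[(b)] If $q$ extends to a finite endpoint of the interval and is a nondegenerate equilateral triangle there, then {\rm(a)} holds with $2$ in place of $4$.
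\end{itemize}
\end{theorem}

\begin{theorem}\label{equal}
Let $m_2=m_3$, and let $q$ solve \eqref{newton} without syzygy on $(0,1)$. Then either $q$ is an isosceles motion with $\theta_1,\theta_2$ constant, or $\theta_1$ and $\theta_2$ have at most two critical points in total. In the latter case they have at most one if $q\in H^1([0,1],\Sigma)$ and $\re(Z_1\bar Z_2)=0$ at one end.
\end{theorem}

\begin{remark}
Two vectors in adjacent open quadrants are not parallel. Hence Theorem \ref{equal} applies to every non-exceptional minimizer in (KY1). It contains (KY2), and it gives the bound that holds without orthogonality.
\end{remark}

The following proposition shows how far these statements can be improved.

\begin{proposition}\label{sharp}\leavevmode
\begin{itemize}
\item[(a)] If $m_2\ne m_3$, then {\rm(KY1)} is false.
\item[(b)] For all masses and all $a,b$ with $b-a>2\pi/3$, there are positive $Q_0,Q_1$ with side angles in $[a,b]$ such that $\A$ has no minimizer on $\Omega(Q_0,Q_1)$.
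\item[(c)] For all masses and $b-a=\pi/3$, some Bolza minimizer with ends in $\K_{[a,b]}\setminus\{0\}$ leaves $\K_{[a,b]}$.
\item[(d)] If $e_k$ joins unequal masses, then some syzygy-free Bolza minimizer has $n_k=4$, and some syzygy-free Bolza minimizer with an equilateral end has $n_k=2$. If $m_2=m_3$, then some Bolza minimizer as in {\rm(KY1)} has $n_1=2$.
\end{itemize}
\end{proposition}

\begin{remark}
Thus the constants in Theorems \ref{confine} and \ref{count}, and the bound two in Theorem \ref{equal}, are optimal. We do not determine the best constant in Theorem \ref{global}. It lies between $\pi/8$ and $\pi/3$.
\end{remark}

As an application, we describe the trajectories of the bodies for minimizers between two arbitrary triangles, when the second one is free to rotate.

\begin{proposition}\label{free}
Let the masses be arbitrary, let $Q_0$ be positive, and let $Q_1$ be positive or zero. Let $q$ minimize $\A$ among all $H^1$ paths from $Q_0$ to $\{e^{\ii\varphi}Q_1\mid\varphi\in\mathbb{R}\}$. Then $q$ has no syzygy in $(0,1)$. The polar angle of each body, and each of $\theta_1,\theta_2$, is constant or has at most four critical points. In particular, each trajectory is radial or consists of at most five arcs with strictly monotone polar angle.
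\end{proposition}

The sign of the torque was already used in \cite{CM,FM}. For three equal masses, identities like those in Lemma \ref{eqs} were used recently by Link, Osburg, Scholz and Quaschner \cite{LOSQ} for brake orbits, and by Tsygvintsev \cite{Ts} for bounded syzygy-free motions. Lemma 4 of \cite{Ts} essentially contains the bound two of Theorem \ref{equal} when all three masses are equal.

The key observation for Theorem \ref{count} is that, for all masses, five suitable quantities solve a cooperative tridiagonal system. The count of sign changes due to Schwarz \cite{Sch} and Smillie \cite{Sm} then applies. The proof of Theorem \ref{confine} uses the invariant cone method of critical point theory (see \cite{Ho}) and Moreau's successive projections onto a moving convex set \cite{Mo}. The proof of Theorem \ref{global} uses the convexity of $U$ in the squared distances, as in \cite{BT,CF}.

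Theorems \ref{confine}--\ref{equal} are proved in Section \ref{sec2}, and the two propositions in Section \ref{sec3}.

\section{The side coordinates and geometric properties of minimizers}\label{sec2}
Put $\rho_k=r_k^{-3}$. In terms of the sides, Newton's equations read
\begin{equation}\label{sides}
\ddot e_k=-(m_{k+1}+m_{k+2})\rho_ke_k+m_k(\rho_{k+1}e_{k+1}+\rho_{k+2}e_{k+2}).
\end{equation}
Along a path of positive configurations, define
\[
\ell_k=e_k\wedge\dot e_k=r_k^2\dot\vt_k,\qquad \Lambda=\ell_1+\ell_2+\ell_3,\qquad S=r_1^2+r_2^2+r_3^2,
\]
\[
v_k=\frac{r_{k+2}^2-r_{k+1}^2}{\Delta}=\cot\alpha_{k+1}-\cot\alpha_{k+2}.
\]
By \eqref{alpha}, $v_k$ has the sign of $2\vt_k-\vt_{k+1}-\vt_{k+2}$.

\begin{lemma}\label{eqs}
There are positive analytic functions $g_k$ of the configuration such that, along every solution with $\Delta>0$,
\begin{equation}\label{system}
\dot\ell_k=m_kg_kv_k,\qquad \Delta^2\dot v_k=S\ell_k-r_k^2\Lambda,\qquad g_1v_1+g_2v_2+g_3v_3=0.
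\end{equation}
\end{lemma}

\begin{proof}
By \eqref{sides}, $\dot\ell_k=m_k\Delta(\rho_{k+1}-\rho_{k+2})$. Let
\[
g_k=\Delta^2\,\frac{\rho_{k+1}-\rho_{k+2}}{r_{k+2}^2-r_{k+1}^2},
\]
which extends analytically and positively across $r_{k+1}=r_{k+2}$. This gives the first and third identities. Since $\sin\alpha_2=\Delta/(r_1r_3)$ and $\sin\alpha_3=\Delta/(r_1r_2)$, formula \eqref{alpha} gives
\[
\Delta^2\dot v_1=r_1^2r_3^2(\dot\vt_1-\dot\vt_3)+r_1^2r_2^2(\dot\vt_1-\dot\vt_2)=(r_2^2+r_3^2)\ell_1-r_1^2(\ell_2+\ell_3).
\]
This is the second identity for $k=1$. The others follow by cyclic permutation.
\end{proof}

\begin{lemma}\label{maxp}
Let $q$ be a solution with $\Delta>0$ on $[0,1]$. If $\max_{k,t}\vt_k(t)$ or $\min_{k,t}\vt_k(t)$ is attained at a time $s\in(0,1)$, then $\vt_1\equiv\vt_2\equiv\vt_3$ is constant.
\end{lemma}

\begin{proof}
Suppose that $\vt_k(s)$ is the maximum. Then $\ell_k(s)=0$ and $\dot\ell_k(s)\le0$. So $v_k(s)\le0$, that is, $2\vt_k\le\vt_{k+1}+\vt_{k+2}$ at $s$. Hence all three angles attain the maximum at $s$, and all $\ell_j$ and $v_j$ vanish there. These functions solve the linear homogeneous system \eqref{system}, so they vanish identically. The minimum is treated in the same way.
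\end{proof}

For $\{i,j,k\}=\{1,2,3\}$, let $D_{ij}q$ be the configuration whose sides with indices $i,j,k$ are $e_i,0,-e_i$. Then $D_{ij}q+D_{ji}q=q$, and \eqref{sides} becomes
\begin{equation}\label{force}
-\nabla U(q)=\sum_{k=1}^3m_k\big(\rho_iD_{ij}q+\rho_jD_{ji}q\big).
\end{equation}
In such sums we name the two indices other than $k$ so that $r_i\ge r_j$. For $\epsilon\ge0$, put $U_\epsilon=\sum_km_im_j(r_k^2+\epsilon)^{-1/2}$. Formula \eqref{force} also holds for $U_\epsilon$, with $\rho_k=(r_k^2+\epsilon)^{-3/2}$.

\begin{lemma}\label{cone}
Let $b-a\le2\pi/3$ and $q\in\K=\K_{[a,b]}$.
\begin{itemize}
\item[(a)] If $q$ is collision-free, then either $q$ is positive with side angles in $[a,b]$, or $q$ is collinear, $b-a=2\pi/3$, and two of the $W_k$ lie on the boundary of $C_{[a,b]}$.
\item[(b)] If $\epsilon>0$ or $q$ is collision-free, then $\lambda q-\nabla U_\epsilon(q)\in\K$ for all large $\lambda$. One $\lambda$ serves for any compact set of collision-free configurations in $\K$.
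\end{itemize}
\end{lemma}

\begin{proof}
(a) Take the arguments $\vt_k$ in $[a,b]$. The turning angles $\gamma_k=2\pi/3+\vt_{k+1}-\vt_k$ lie in $[0,4\pi/3]$ and have sum $2\pi$. Also $\Delta=r_kr_{k+1}\sin\gamma_k$ for every $k$. If $\Delta<0$, all three $\gamma_k$ would exceed $\pi$, which is impossible. Thus all $\gamma_k\in[0,\pi]$. If $\Delta>0$, this gives \eqref{alpha}. If $\Delta=0$, some $\gamma_k$ vanishes, which forces $\vt_k=b$, $\vt_{k+1}=a$ and $b-a=2\pi/3$.

(b) The $k$-th bracket in \eqref{force} equals $\rho_iq+(\rho_j-\rho_i)D_{ji}q$. The last term vanishes unless $r_i>r_j>0$, in which case $q$ is collision-free. In that case consider
\[
q'=q+\frac{r_i-r_j}{r_j}D_{ji}q.
\]
This is the isosceles triangle obtained by keeping $e_i$ and stretching $e_j$ to length $r_i$. Since $W_k=e^{-\ii\pi/3}W_{k+1}+e^{\ii\pi/3}W_{k+2}$ for every configuration, its third side satisfies
\[
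W_k(q')=2r_i\cos(\gamma_{k+1}/2)\,e^{\ii(\vt_i+\vt_j)/2}\in C_{[a,b]}.
\]
So $q'\in\K$. Multiplying by $\lambda_k=r_j(\rho_j-\rho_i)/(r_i-r_j)>0$, we get $\lambda_kq+(\rho_j-\rho_i)D_{ji}q\in\K$. The numbers $\lambda_k$ are locally bounded away from collisions. Summing over $k$ proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{confine}]
The set $\Omega=\Omega(Q_0,Q_1)$ is open among paths with the given ends, so its minimizers are solutions. By Lemma \ref{maxp}, each of them satisfies (a) or (b). It remains to prove existence.

Write $\K^\tau=\K_{[\tau-2\pi/3,\tau]}$, and let $P$ be the set of $H^1$ paths in $\K^b$ from $Q_0$ to $Q_1$. It is closed and convex, and it contains the segment from $Q_0$ to $Q_1$, which is collision-free. By the direct method, $\A$ has a minimizer $q^*$ on $P$, with finite action. We show in three steps that $q^*$ belongs to $\Omega$ and minimizes $\A$ there.

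\medskip
\textbf{Step 1:} $q^*$ has no collision.

Let $E$ be the equilateral configuration with all $W_k=e^{\ii(b-\pi/3)}$, and let $\varphi=t(1-t)$. For $0<\delta<1$, the path $q^*+\delta\varphi E$ lies in $P$. Its $k$-th side has length at least $r_k+\delta\varphi/2$, because $W_k(E)$ makes an angle of at most $\pi/3$ with $W_k(q^*)$. The kinetic integral changes by $O(\delta)$. Minimality therefore gives
\[
\int_0^1\frac{\varphi\,dt}{r_k(r_k+\delta\varphi/2)}\le C,
\]
with $C$ independent of $\delta$. Hence $\int_0^1\varphi r_k^{-2}dt<\infty$. If $r_k(s)=0$ for some $s\in(0,1)$, then $r_k(t)^2\le C'|t-s|$ since $q^*\in H^1$, and this integral diverges. So there is no collision.

\medskip
\textbf{Step 2:} $q^*$ is a solution and belongs to $\Omega$.

By Lemma \ref{cone}(b), there is $\lambda>0$ with $\lambda q^*-\nabla U(q^*)\in\K^b$ on $[0,1]$. Let $p$ solve
\[
-\ddot p+\lambda p=\lambda q^*-\nabla U(q^*),\qquad p(0)=Q_0,\quad p(1)=Q_1.
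\]
Applying the scalar maximum principle to each linear form that is nonnegative on $\K^b$, we see that $p\in P$. Since $P$ is convex,
\[
0\le d\A(q^*)(p-q^*)=-\int_0^1\big(\|\dot p-\dot q^*\|^2+\lambda\|p-q^*\|^2\big)dt.
\]
Thus $p=q^*$, and $q^*$ solves \eqref{newton}.

Suppose that $q^*(s)$ is collinear, with $0<s<1$. By Lemma \ref{cone}(a), the arguments of two sides have an extremum at $s$. Then all velocities at $s$ are parallel to the line of the bodies, and the solution is collinear at all times. This is impossible since $Q_0$ is positive. By Lemma \ref{cone}(a) again, $q^*\in\Omega$.

\medskip
\textbf{Step 3:} $\A(q)\ge\A(q^*)$ for every $q\in\Omega$.

Let $\tau(t)$ be the point of the interval $[\max_k\vt_k(t),\ \min_k\vt_k(t)+2\pi/3]$ nearest to $b$. Then $\tau$ is continuous, and
\begin{equation}\label{pair}
q(t)\in\K^{\tau(t)},\qquad \tau(0)=\tau(1)=b.
\end{equation}
Fix $\epsilon>0$, a number $T>\max|\tau-b|$ and an integer $n\ge1$. Put $\delta=T/n$.

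Given a pair $(q,\tau)$ that satisfies \eqref{pair} and $|\tau-b|\le j\delta$, where $j\ge1$, we define a new pair. Let $\tau'$ be the truncation of $\tau$ to $[b-(j-1)\delta,\ b+(j-1)\delta]$, and let $q'(t)$ be the point of $\K^{\tau'(t)}$ nearest to $q(t)$. Where $\tau'=\tau$ we have $q'=q$. On the closure of each component of $\{\tau'\ne\tau\}$, the function $\tau'$ is constant, so $q'$ is the image of $q$ under a fixed $1$-Lipschitz map. It follows that $q'\in H^1$ has the same ends as $q$, that $(q',\tau')$ satisfies \eqref{pair}, and that
\[
\|\dot q'\|\le\|\dot q\|\ \text{ a.e.},\qquad \|q'\|\le\|q\|,\qquad \|q'-q\|\le\delta\|q\|.
\]
The last bound holds because $e^{\ii(\tau'-\tau)}q\in\K^{\tau'}$.

Since $q'$ is the projection of $q$ onto a convex cone, $q-q'$ is orthogonal to $q'$ and has nonpositive inner product with every element of that cone. Lemma \ref{cone}(b), applied at $q'$, gives $\langle\nabla U_\epsilon(q'),q-q'\rangle\ge0$. The Hessian of $U_\epsilon$ is bounded. Hence
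\[
U_\epsilon(q')\le U_\epsilon(q)+C_\epsilon\delta^2,
\]
where $C_\epsilon$ depends only on $\epsilon$, the masses and the supremum norm of the original path.

Perform this operation for $j=n,n-1,\dots,1$. The result lies in $P$, and the total error is at most $C_\epsilon T^2/n$. For large $n$ we obtain $p_\epsilon\in P$ with
\[
\int_0^1\Big(\frac12\|\dot p_\epsilon\|^2+U_\epsilon(p_\epsilon)\Big)dt\le\A(q)+\epsilon.
\]
Along a sequence $\epsilon\to0$, the paths $p_\epsilon$ converge weakly in $H^1$ and uniformly to some $p\in P$. By weak lower semicontinuity and Fatou's lemma, $\A(q^*)\le\A(p)\le\A(q)$.
\end{proof}

To compare a solution with arbitrary paths, we need a positive supersolution of a scalar equation. With the convention $r_i\ge r_j$ of \eqref{force}, we have
\begin{equation}\label{lambda}
\ddot q=-\lambda q+\sum_km_k(\rho_j-\rho_i)D_{ij}q,\qquad\text{where}\quad \lambda(t)=\sum_km_k\rho_j.
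\end{equation}
Note also that $W_k=0$ implies $W_{k+2}=e^{\ii\pi/3}W_{k+1}$. So when $b-a<\pi/3$, every nonzero element of $\K_{[a,b]}$ is collision-free, and it is positive by Lemma \ref{cone}(a).

\begin{lemma}\label{super}
Let $\beta=\pi/16$, and let $q:[0,1]\to\K_{[-\beta,\beta]}\setminus\{0\}$ be a solution. Then there is a positive Lipschitz function $h$ on $[0,1]$ with $\ddot h+\lambda h\le0$ in the sense of distributions.
\end{lemma}

\begin{proof}
Put $\kappa=\cos(\pi/6-\beta)$ and
\[
L=\frac1{\sqrt3}\re(W_1+W_2+W_3),\qquad H_{ln}=L-\kappa\Big(r_l+\frac{r_n}{2}\Big),\qquad H=\min_{l\ne n}H_{ln}.
\]
These functions are concave and homogeneous of degree one on $\Sigma$. The minimum is attained exactly when $r_l\ge r_n$ are the two longest sides. We take $h=H(q)$.

First we check positivity. The cone $\K_{[-\beta,\beta]}$ is pointed, and it is defined by six linear inequalities in a space of dimension four. On an extreme ray at least three of them are equalities. As no side vanishes, this means that each $\vt_k=\pm\beta$. The triangle is then equilateral or has angles $\pi/3$ and $\pi/3\pm\pi/8$. We use $\cos\beta>0.98$ and $\kappa<0.95$. For the equilateral triangle of side $1$, we get $H>0.98\sqrt3-0.95\cdot1.5>0$. For the triangle with sides $\sin\frac{5\pi}{24}$, $\sin\frac{\pi}{3}$, $\sin\frac{11\pi}{24}$, the perimeter exceeds $2.46$, and
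\[
H>\frac{0.98\cdot2.46}{\sqrt3}-0.95\Big(1+\frac{\sqrt3}{4}\Big)>1.39-1.37>0.
\]
By concavity and homogeneity, $H>0$ on $\K_{[-\beta,\beta]}\setminus\{0\}$.

Next suppose that $H_{ln}(q)=H(q)$ and $r_i>r_j$. We claim that
\begin{equation}\label{move}
dH_{ln}(q)\,D_{ij}q\le0.
\end{equation}
Since $1-\omega^{\pm1}=\sqrt3e^{\mp\ii\pi/6}$, we have $L(D_{ij}q)=r_i\cos(\vt_i\pm\pi/6)\le\kappa r_i$. The derivatives of $r_i,r_j,r_k$ in the direction $D_{ij}q$ are $r_i$, $0$ and $r_i\cos\alpha_j$, and $\alpha_j$ is acute. If $l=i$, the derivative of $r_l+r_n/2$ is therefore at least $r_i$. Otherwise $l=k$ and $n=i$. Then $r_j$ is the shortest side, so $\alpha_j\le\pi/3$, and the derivative is $r_i\cos\alpha_j+r_i/2\ge r_i$. This proves \eqref{move}.

By concavity, homogeneity, \eqref{lambda} and \eqref{move},
\[
\frac{d^2}{dt^2}H_{ln}(q)\le dH_{ln}(q)\,\ddot q\le-\lambda H_{ln}(q)\qquad\text{whenever }H_{ln}(q)=h.
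\]
Finally, $h$ is the minimum of finitely many analytic functions. It has finitely many corners, and $\dot h$ jumps downward at each of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
By Theorem \ref{confine}, there is a solution in $\K_{[a,b]}$ with the given ends. Let $q$ be any such solution. After a rotation, Lemma \ref{super} applies to it. Let $q+\xi$ be any path with the same ends. The convexity of $s\mapsto s^{-1/2}$ gives
\[
U(q+\xi)\ge U(q)+\langle\nabla U(q),\xi\rangle-\frac12\sum_km_im_j\rho_k|\xi_i-\xi_j|^2.
\]
We claim that the last sum is at most $\lambda\|\xi\|^2$. At a given time, label the bodies so that $\rho_3\ge\rho_2\ge\rho_1$. Then
\[
\lambda=M\rho_2+(m_1+m_2)(\rho_3-\rho_2),\qquad M=m_1+m_2+m_3.
\]
The claim follows from $\sum m_im_j|\xi_i-\xi_j|^2=M\|\xi\|^2$ and $m_1m_2|\xi_1-\xi_2|^2\le(m_1+m_2)\|\xi\|^2$.

As $q$ is a solution, the terms linear in $\xi$ cancel in the action. Write $\xi=h\eta$ and $\phi=h\|\eta\|^2\ge0$. Then $\|\dot\xi\|^2=h^2\|\dot\eta\|^2+\dot h\dot\phi$, and Lemma \ref{super} gives
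\begin{align*}
2\A(q+\xi)-2\A(q)&\ge\int_0^1\big(\|\dot\xi\|^2-\lambda\|\xi\|^2\big)dt\\
&=\int_0^1\big(h^2\|\dot\eta\|^2+\dot h\dot\phi-\lambda h\phi\big)dt\ \ge\int_0^1h^2\|\dot\eta\|^2dt.
\end{align*}
This is positive unless $\xi\equiv0$. Hence $q$ is the unique Bolza minimizer.
\end{proof}

We now turn to critical points. For $x\in\mathbb{R}^n$, let $\sigma(x)$ be the number of sign changes in $x_1,\dots,x_n$ after the zero entries are deleted, with $\sigma(0)=0$. The function $\sigma$ is lower semicontinuous. We call $x(t)$ a \emph{chain} if $\dot x=J(t)x$, where $J$ is piecewise continuous and tridiagonal with nonnegative off-diagonal entries. The next lemma is a version of the results in \cite{Sch,Sm}.

\begin{lemma}\label{signs}\leavevmode
\begin{itemize}
\item[(a)] If $x$ is a chain, then $\sigma(x(t))$ is nonincreasing and right-continuous.
\item[(b)] Let $x$ be continuous. Suppose that $x_1\not\equiv0$ is analytic and that $\dot x_1$ is a positive multiple of $x_2$. If $x_1(s)=0$, then $\sigma(x(s))\le\sigma(x(t))-1$ for $t<s$ close to $s$. The same holds with $(x_n,x_{n-1})$ in place of $(x_1,x_2)$. If $n\ge3$ and both situations occur at $s$, then $\sigma(x(s))\le\sigma(x(t))-2$.
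\end{itemize}
\end{lemma}

\begin{proof}
(a) Multiplying an entry by a positive number does not increase $\sigma$. Neither does adding to an entry a nonnegative multiple of a neighboring entry. For small $\delta>0$, the matrix $I+\delta J$ is a product of such operations up to $O(\delta^2)$. So $x(t')$, for $t'>t$, is a limit of images of $x(t)$ under such products. Both assertions now follow from lower semicontinuity.

(b) By analyticity, $x_1\dot x_1<0$ just before $s$, and hence $x_1x_2<0$. Let $x'=(x_2,\dots,x_n)$. For $t<s$ close to $s$,
\[
\sigma(x(t))=1+\sigma(x'(t))\ge1+\sigma(x'(s))=1+\sigma(x(s)).
\]
The argument at the other end is the same. For the last assertion, delete both end entries.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Relabel the bodies so that $m_1\le m_2\le m_3$, and reflect the plane if necessary so that $\Delta>0$. If some $\ell_k\equiv0$, then $v_k\equiv0$ and $\Lambda\equiv0$ by \eqref{system}. Each pair $(\ell_j,v_j)$ is then a chain, so all $n_j\le1$ and the theorem holds. From now on no $\ell_k$ vanishes identically, and $n_k$ is the number of its zeros.

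\medskip
\textbf{Step 1:} $n_1+n_2\le4$.

By \eqref{system},
\begin{equation}\label{Lambda}
-\dot\Lambda=(m_3-m_1)g_1v_1+(m_3-m_2)g_2v_2.
\end{equation}
Both coefficients are nonnegative. Together with \eqref{system}, this shows that
\begin{equation}\label{five}
x=(\ell_1,\ v_1,\ -\Lambda,\ v_2,\ \ell_2)
\end{equation}
is a chain. Put $N(t)=\sigma(x(t))\in\{0,\dots,4\}$. By Lemma \ref{signs}, $N$ is nonincreasing. It drops at each zero of $\ell_1$ or $\ell_2$, and it drops by at least two at a common zero. Hence $n_1+n_2\le4$.

\medskip
\textbf{Step 2:} $n_3\le4$.

Put $f=-\ell_1-\ell_2$ and $y=(\ell_3,v_3,f)$. By \eqref{system},
\[
\dot\ell_3=m_3g_3v_3,\qquad \Delta^2\dot v_3=(r_1^2+r_2^2)\ell_3+r_3^2f,
\]
\begin{equation}\label{fdot}
\dot f=m_2g_3v_3+(m_2-m_1)g_1v_1=m_1g_3v_3-(m_2-m_1)g_2v_2.
\end{equation}
Let $\nu(t',t'')$ be the number of zeros of $\ell_3$ in $(t',t'']$. We estimate it on two kinds of intervals.

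\textsl{Case (i):} $f\ne0$ on $[t',t'')$. Writing $\dot f=(\dot f/f)f$, we see that $y$ is a chain there. Lemma \ref{signs} and lower semicontinuity at $t''$ give
\[
\nu(t',t'')\le\sigma(y(t'))-\sigma(y(t'')).
\]

\textsl{Case (ii):} there is a constant $\varepsilon=\pm1$ such that, at each time in $[t',t'']$,
\begin{equation}\label{F}
\varepsilon v_1\ge0\quad\text{or}\quad\varepsilon v_2\le0.
\end{equation}
By \eqref{fdot}, $\varepsilon\dot f\ge\min(m_1\varepsilon g_3v_3,\ m_2\varepsilon g_3v_3)$. Thus $\dot f=\mu g_3v_3+F\varepsilon$, where $\mu\in\{m_1,m_2\}$ is piecewise constant and $F\ge0$ is continuous. So $(\ell_3,v_3,f,\varepsilon)$ is a chain. Since $\sigma(y)\le\sigma(y,\varepsilon)\le\sigma(y)+1$, we get
\[
\nu(t',t'')\le\sigma(y(t'))-\sigma(y(t''))+1.
\]

We now cover the zeros of $f$ by two intervals $G_1,G_3$ of the second kind. Let $j\in\{1,3\}$.

If $N$ takes the value $j$, put $G_j=\{N=j\}$. This is a nondegenerate interval that does not contain its right endpoint. In its interior, $\ell_1$ and $\ell_2$ do not vanish, and they have opposite signs because $j$ is odd. For $j=1$ take $\varepsilon=\sgn\ell_1$. If \eqref{F} failed, $\varepsilon x$ would have signs $(+,-,*,+,-)$, giving $N=3$. For $j=3$ take $\varepsilon=-\sgn\ell_1$. If \eqref{F} failed, $\varepsilon x$ would have signs $(-,-,*,+,+)$, giving $N=1$. So \eqref{F} holds in the interior of $G_j$, and by continuity on its closure.

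If $N$ jumps over the value $j$ at a time $s$, put $G_j=[s,s+\delta)$, with $\delta$ so small that the analytic function $v_1$ does not change sign there. Then \eqref{F} again holds for a suitable $\varepsilon$. In the remaining case put $G_j=\emptyset$.

At a zero of $f$, either $\ell_1\ell_2<0$ and $N$ is odd, or $\ell_1=\ell_2=0$ and $N$ drops by at least two. In the second case $N$ lands on an odd value or jumps over one. So every zero of $f$ lies in $G_1\cup G_3$. Any interval $[t_0,t_1)$ therefore splits into finitely many half-open intervals, with at most one of kind (ii) for each nonempty $G_j$ and the rest of kind (i). Adding the estimates, we obtain
\begin{equation}\label{third}
\nu(t_0,t_1)\le\sigma(y(t_0))-\sigma(y(t_1))+\#\{j\mid G_j\ne\emptyset\}\le4.
\end{equation}

\medskip
\textbf{Step 3:} Proof of (b).

Reversing time if necessary, let the right endpoint $T$ be equilateral, so that all $v_k(T)=0$. By analyticity, each entry of $x$ and $y$ has a constant sign, possibly zero, on some interval $(T-\delta,T)$. Suppose that the triple $(\ell_k,v_k,-\Lambda)$ has no sign change there. Then $\ell_kv_k\ge0$, and $\ell_k\dot v_k>0$ by \eqref{system}. This contradicts $v_k(T)=0$. The same argument applies to $y$.

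Hence $N\ge2$ and $\sigma(y)\ge1$ near $T$. By monotonicity, $N\ge2$ throughout. Step 1 now gives $n_1+n_2\le2$. Moreover $G_1=\emptyset$, and \eqref{third} gives $n_3\le2-1+1=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equal}]
We may assume that $\Delta>0$. Here $Z_1=e_1$ and $Z_2=(e_2-e_3)/2$, so $\Delta=Z_1\wedge Z_2$ and $v_1=2\cot(\theta_2-\theta_1)$. Put $\ell_0=Z_2\wedge\dot Z_2$. The parallelogram law gives $4\ell_0+\ell_1=2\ell_2+2\ell_3$ and $4|Z_2|^2+r_1^2=2r_2^2+2r_3^2$. By \eqref{system},
\[
\dot\ell_1=m_1g_1v_1,\qquad \Delta^2\dot v_1=2|Z_2|^2\ell_1-2|Z_1|^2\ell_0,\qquad -4\dot\ell_0=(m_1+2m_2)g_1v_1.
\]
So $z=(\ell_1,v_1,-\ell_0)$ is a chain. If $\ell_1\equiv0$ or $\ell_0\equiv0$, then $z\equiv0$, which is the isosceles case. Otherwise $\ell_1$ and $\ell_0$ have at most two zeros in total, by Lemma \ref{signs}.

Suppose that they have two zeros, that $q\in H^1$, and that $\re(Z_1\bar Z_2)=0$ at one end. Reversing time if necessary, let this end be $t=1$. After the last zero we have $\sigma(z)=0$. By the three equations above, the entries of $z$ then have one strict sign and increase in absolute value.

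If $Z_1(1)$ and $Z_2(1)$ are both nonzero, then $v_1\to0$ as $t\to1$, a contradiction. If $Z_i(1)=0$, then $|Z_i(t)|^2\le C(1-t)$. Near $t=1$ it follows that
\[
|\dot\theta_2-\dot\theta_1|=\frac{|\ell_0|}{|Z_2|^2}+\frac{|\ell_1|}{|Z_1|^2}\ge\frac{c}{1-t}
\]
for some $c>0$. Then $\theta_2-\theta_1$ is unbounded, which is impossible without a syzygy.
\end{proof}

\section{Applications to extremal examples and to minimizers between shapes}\label{sec3}
We first construct the examples in Proposition \ref{sharp}. The first two use large ends. Under the substitution $q=Rp$, the action becomes
\[
R^2\int_0^1\Big(\frac12\|\dot p\|^2+R^{-3}U(p)\Big)dt,
\]
and Newton's equations become $\ddot p=R^{-3}\nabla U(p)$.

\begin{proof}[Proof of Proposition \ref{sharp}]
(a) Let $Y$ be the configuration with $(Z_1,Z_2)=(1,\ii)$, and take $Q_0=Q_1=RY$. These ends satisfy the hypothesis of (KY1). Let $Rp$ be a Bolza minimizer. Comparison with the constant path shows that $p\to Y$ uniformly as $R\to\infty$.

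Since $m_2\ne m_3$, we have $r_2\ne r_3$ at $Y$. So the acceleration at $Y$ satisfies $\im\ddot Z_1=Z_1\wedge\ddot Z_1\ne0$. By conservation of angular momentum, $Z_2\wedge\ddot Z_2=-\re\ddot Z_2$ has the opposite sign. For large $R$, it follows that $\im\ddot Z_1$ and $\re\ddot Z_2$ have one and the same strict sign along the minimizer. The functions $\im Z_1$ and $\re Z_2$ vanish at both ends, so they too share a strict sign on $(0,1)$. Thus $Z_1$ and $Z_2$ lie in the same open quadrant or in opposite open quadrants.

\medskip
(b) Choose a collision-free collinear $Y\in\K_{[a',a'+2\pi/3]}$, where $[a',a'+2\pi/3]\subset(a,b)$. Positive configurations near $Y$ have side angles in $[a,b]$, depending continuously on the configuration. The quadratic form $\Delta$ has signature $(2,2)$. So there are $V,X\in\Sigma$ with
\[
d\Delta(Y)V=0,\qquad \Delta(V)=2,\qquad d\Delta(Y)X=-1.
\]
For small $\eta>0$, consider the path $Y_s=Y+s\eta V+(2s^2-1)\eta^2X$, $-1\le s\le1$. We have $\Delta(Y_s)=\eta^2+O(\eta^3)>0$. On the other hand, the midpoint $Y+\eta^2X$ of its two ends has $\Delta<0$.

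Fix a small $\eta$, and take $Q_0=RY_{-1}$ and $Q_1=RY_1$. Suppose that a minimizer $Rp\in\Omega(Q_0,Q_1)$ exists for a sequence $R\to\infty$. Comparison with $Y_s$ gives $\int_0^1\|\dot p\|^2dt=O(\eta^2+R^{-3})$. So $p$ stays close to $Y$, away from collisions, and $\ddot p=O(R^{-3})$. Then $p(1/2)\to Y+\eta^2X$, which contradicts $\Delta(p)>0$.

\medskip
(c) Let $Q_0=Q_1$ be the binary collision with $(W_1,W_2,W_3)=(0,e^{\ii a},e^{\ii b})$, and let $q$ be a Bolza minimizer. Its mirror image in the line containing $Q_0$ is also a Bolza minimizer, and it has the opposite sign of $\Delta$. Suppose that both stay in $\K_{[a,b]}$. By Lemma \ref{cone}(a), $q(t)$ is then a collision for every $t$, and the action is infinite. This is impossible.

\medskip
(d) Let $k=1$ and $m_2\ne m_3$. We assume no ordering of the masses. At $t=0$ fix $r_1=1$, $\dot r_1=0$, $\vt_1=0$ and $\ell_2=1$. The remaining initial data $w=(\ell_1,v_1,-\Lambda,v_2)(0)$ can be prescribed freely near $0\in\mathbb{R}^4$, and $w=0$ gives an equilateral triangle.

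By \eqref{system} and \eqref{Lambda}, for $j\le4$ the derivative $\ell_1^{(j)}$ is a linear combination of the first $j+1$ entries of \eqref{five}. The coefficients are smooth functions of $(q,\dot q)$, and the last coefficient never vanishes. Therefore $w\mapsto(\ell_1^{(j)}(0))_{0\le j\le3}$ is a local diffeomorphism fixing $0$, and $\ell_1^{(4)}(0)=24C\ne0$ when $w=0$.

For small $\eta>0$, choose $w$ so that $\ell_1$ has the same derivatives at $0$ up to order three as $C\prod_{j=1}^4(t-j\eta)$. By Taylor's formula,
\[
\eta^{-4}\ell_1(\eta t)\longrightarrow C(t-1)(t-2)(t-3)(t-4)
\]
uniformly on $[0,5]$ as $\eta\to0$. So $\ell_1$ changes sign four times on $(0,5\eta)$. For small $\eta$ this arc lies in $\K_{[-\pi/16,\pi/16]}$. The rescaled solution $(5\eta)^{-2/3}q(5\eta t)$, $0\le t\le1$, is then a Bolza minimizer by Theorem \ref{global}, and $n_1=4$.

To obtain an equilateral end, keep $v_1(0)=v_2(0)=0$. Choose $\ell_1(0)=4C\eta^4$, and choose $\Lambda(0)=O(\eta^2)$ so that $\ddot\ell_1(0)=-10C\eta^2$. Then $\dot\ell_1(0)=0$ and $\ell_1^{(3)}(0)=O(\eta^2)$. Hence $\eta^{-4}\ell_1(\eta t)\to C(t^2-1)(t^2-4)$, and the same construction gives $n_1=2$.

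Finally, let $m_2=m_3$. Start from an equilateral triangle with $\ell_1(0)=0$ and $\Lambda(0)=1$, so that $\ell_1$ has a zero of order exactly two. Varying $(\ell_1,v_1)(0)$ as above splits it into two zeros on a short arc, and Theorem \ref{global} applies again. After a rotation by $\pi/4$, the vectors $Z_1$ and $Z_2$ lie in the first and second quadrants.
\end{proof}

For the last proof we use Marchal's theorem \cite{Mar,Ch,FT}: in dimension at least two, every Bolza minimizer is collision-free on $(0,1)$, even if its ends are collisions. The reflection argument below is standard; compare \cite{CM,MMV}.

\begin{proof}[Proof of Proposition \ref{free}]
The path $q$ is a Bolza minimizer, so it is a smooth solution on $(0,1)$. Consider the variations $e^{\ii\delta\varphi(t)}q$, where $\varphi=0$ near $t=0$ and $\varphi=1$ near $t=1$. They show that the total angular momentum vanishes.

Suppose that there is a syzygy at $s\in(0,1)$, say on the real axis. Zero angular momentum means that $\im\dot q(s)$ is orthogonal to $q(s)$. If $\dot\Delta(s)=0$, it is also parallel to $q(s)$. It then vanishes and the whole motion is collinear, which is false at $t=0$. So $\Delta$ changes sign at every syzygy.

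If $Q_1=0$, reflect the path after time $s$ in the line of the bodies. If $Q_1$ is positive, there must be two syzygies $s<s'$. In that case reflect the path after $s$, and then reflect the new path after $s'$ in the line of its bodies at $s'$. In both cases we obtain an admissible path with the same action, and hence a minimizer. It has a corner at $s$, which is impossible.

Thus $q$ has no syzygy, and Theorem \ref{count} gives $n_k\le4$. The total angular momentum is a combination of $Z_1\wedge\dot Z_1$ and $Z_2\wedge\dot Z_2$ with positive constant coefficients. So $\theta_2$ has the same critical points as $\theta_1$, which is the polar angle of $e_1$. Since $q_1$ is a positive multiple of $Z_2$, the claim follows for body $1$. Relabeling gives it for the other two bodies.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BT} V. Barutello, S. Terracini, Action minimizing orbits in the $n$-body problem with simple choreography constraint, Nonlinearity 17 (2004), 2015--2039.
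\bibitem{Ch} A. Chenciner, Action minimizing solutions of the Newtonian $n$-body problem: from homology to symmetry, Proceedings of the ICM, Vol. III (Beijing, 2002), 279--294.
\bibitem{CF} A. Chenciner, J. F\'ejoz, Unchained polygons and the $N$-body problem, arXiv:0807.0427.
\bibitem{CM} A. Chenciner, R. Montgomery, A remarkable periodic solution of the three-body problem in the case of equal masses, Ann. of Math. 152 (2000), 881--901.
\bibitem{FT} D. Ferrario, S. Terracini, On the existence of collisionless equivariant minimizers for the classical $n$-body problem, Invent. Math. 155 (2004), 305--362.
\bibitem{FM} T. Fujiwara, R. Montgomery, Convexity of the figure eight solution to the three-body problem, Pacific J. Math. 219 (2005), 271--283.
\bibitem{Ho} H. Hofer, Variational and topological methods in partially ordered Hilbert spaces, Math. Ann. 261 (1982), 493--514.
\bibitem{KOXY} W. Kuang, T. Ouyang, Z. Xie, D. Yan, The Broucke--H\'enon orbit and the Schubart orbit in the planar three-body problem with equal masses, arXiv:1607.00580.
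\bibitem{KY} W. Kuang, D. Yan, Geometric properties of minimizers in the planar three-body problem with two equal masses, arXiv:1712.04085.
\bibitem{LOSQ} M. Link, L. Osburg, M. Scholz, M. Quaschner, Dropping three bodies: moment of inertia and side ordering, arXiv:2611.41774.
\bibitem{Mar} C. Marchal, How the method of minimization of action avoids singularities, Celestial Mech. Dynam. Astronom. 83 (2002), 325--353.
\bibitem{MMV} R. Moeckel, R. Montgomery, A. Venturelli, From brake to syzygy, arXiv:1109.1089.
\bibitem{Mo} J. J. Moreau, Evolution problem associated with a moving convex set in a Hilbert space, J. Differential Equations 26 (1977), 347--374.
\bibitem{Sch} B. Schwarz, Totally positive differential systems, Pacific J. Math. 32 (1970), 203--229.
\bibitem{Sm} J. Smillie, Competitive and cooperative tridiagonal systems of differential equations, SIAM J. Math. Anal. 15 (1984), 530--534.
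\bibitem{Ts} A. Tsygvintsev, A moment box for the planar three-body problem, arXiv:2612.45249.
\end{thebibliography}

\end{document}
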